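\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{klem}{Key-Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On $p$--local Topological Automorphic Forms for $U(1,1;\ZZ[i])$ via Euler's Formal Group Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the integrality theorem of von Bodecker and Thyssen for their genus with values in automorphic forms for $U(1,1;\ZZ[i])$. It rests on one change of variable in an elliptic integral. The same change of variable yields Landweber's criterion at every prime $p\equiv1\bmod4$, as they conjectured.
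\end{abstract}

\section{Introduction}

The elliptic cohomology of Landweber, Ravenel and Stong \cite{LRS} is built on the genus with logarithm $\int(1-2\delta x^2+\epsilon x^4)^{-1/2}dx$. This genus is integral away from two for a simple reason: Euler's addition formula exhibits its formal group law, and the only denominators are powers of two.

In the theory of topological automorphic forms of Behrens and Lawson \cite{BL10}, the formal groups are summands of formal groups of higher dimensional abelian varieties, and explicit formulae are harder to find. For the odd Gaussian lattice of signature $(1,1)$, von Bodecker and Thyssen \cite{vBT16} found an explicit genus, whose logarithm is a hyperelliptic integral. Their proof of its integrality passes to the Jacobians of a family of curves of genus two and splits the formal groups $p$-adically by the action of $\ZZ[i]$. It then pulls one summand back to the curve, applies a fracture square, and changes the local parameter. The method is developed further in \cite{vBT17}.

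\bigskip

The aim of this note is to prove their theorem by a short computation with power series. Let $G$ be the Cayley transform of $U(1,1;\ZZ[i])$, and let $M^R_*(G)$ be the ring of its automorphic forms with Fourier coefficients in $R$. The forms $\alpha$ and $\beta$, of weights four and eight, are defined in \eqref{generators} below. The homogeneous Legendre polynomials are given by $\sum_kP_k(\alpha,\beta)u^k=(1-2\alpha u+\beta u^2)^{-1/2}$.

\begin{thm*}[\cite{vBT16}]
Let $\varphi^L\colon MU_*^\QQ\to M_*^\QQ(G)$ be the genus with
\[
\log_{\varphi^L}'(x)=\sum_{n\geq0}\varphi^L[\CC P^n]\,x^n=\sum_{k\geq0}P_k(\alpha,\beta)\,x^{4k}.
\]
If $p\equiv1\bmod4$ is prime, then
\[
\varphi^L(BP_*)\subset M_*^{\ZZ_{(p)}}(G)=\ZZ_{(p)}[\alpha,\beta].
\]
\end{thm*}

Here is the argument. If $\gamma^4=\beta$, then the substitution $s=x/(1+\gamma x^2)$ gives
\[
\frac{ds}{\sqrt{1-4\gamma s^2+2(\gamma^2-\alpha)s^4}}=\frac{(1-\gamma x^2)\,dx}{\sqrt{1-2\alpha x^4+\beta x^8}}.
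\]
By Euler's formula, the right-hand side is therefore the differential of a formal group law over $\ZZ[\frac12][\alpha,\gamma]$. It differs from $d\log_{\varphi^L}$ only in the terms $x^ndx$ with $n\equiv2\bmod4$. The restriction of a genus to $BP_*$ depends only on the terms with $n=p^m-1$, and these $n$ are divisible by four.

\bigskip

Section \ref{prelim} recalls the standard facts we use and proves Euler's formula. Section \ref{forms} determines the ring of automorphic forms, so that no result of \cite{vBT16} is assumed. The proof of the theorem is completed in Section \ref{main}. The last two subsections contain supplements on which it does not depend. One extends the integrality to all of $MU_*$. The other proves the following statement, which \cite{vBT16} obtains for $p=5,13$ and conjectures in general. We write $\Delta_G=2^{-8}(\alpha^2-\beta)$.

\begin{cor*}
For every prime $p\equiv1\bmod4$, the genus $\varphi^L$ makes $M_*^{\ZZ_{(p)}}(G)[\Delta_G^{-1}]$ a Landweber exact $BP_*$-algebra of height two.
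\end{cor*}

\subsubsection*{Remarks}

The substitution is classical. It is a case of the reduction of hyperelliptic integrals to elliptic ones due to Legendre and Jacobi \cite{Leg,Jac}. The corresponding elliptic quotients of our curves of genus two are studied by Cardona and Quer \cite{CQ}; for the relation with Legendre polynomials modulo $p$, see \cite{Nov}. Honda \cite{Hon} already derived congruences for Legendre polynomials from a change of variable in a formal logarithm. General integrality criteria in terms of congruences can be found in \cite{Vla}.

Behrens and Lawson \cite{BL11} showed that certain $p$-complete theories for $U(1,1)$ can be expressed through topological modular forms, which makes it natural to look for an elliptic curve here. Euler's law appears in \cite{vBT16} at the special point $\beta=0$. Our contribution is the observation that it accounts for the whole family, because $BP_*$ does not see the extra terms produced by the substitution. Thus no formal group has to be split.

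\section{Preliminaries}\label{prelim}

\subsection{Genera}

We use two results of Mishchenko and Quillen, see \cite[\S4.1 and Appendix A2]{Rav}.
\begin{itemize}
\item[(a)] A formal group law with logarithm $\ell$ over a torsion-free ring $R$ is classified by a ring homomorphism $\psi\colon MU_*\to R$, and $\ell'(x)=\sum_n\psi[\CC P^n]x^n$.
\item[(b)] The ring $BP_*$ is the image of Quillen's idempotent on $MU_*\otimes\ZZ_{(p)}$, and the $\QQ$-algebra $BP_*\otimes\QQ$ is generated by the classes $[\CC P^{p^m-1}]$, $m\geq1$.
\end{itemize}

\subsection{Euler's formal group law}

Let $Q(t)=1-2\delta t^2+\epsilon t^4$. All square roots of power series are taken with constant term one. By the binomial series, $\sqrt{Q(t)}$ has coefficients in $\ZZ[\frac12][\delta,\epsilon]$. We include the classical proof of the addition formula.

\begin{prop}[Euler]\label{euler}
The formal group law with logarithm $\ell_E(x)=\int_0^xdt/\sqrt{Q(t)}$ is
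\[
F_E(x,y)=\frac{x\sqrt{Q(y)}+y\sqrt{Q(x)}}{1-\epsilon x^2y^2}.
\]
In particular, it is defined over $\ZZ[\frac12][\delta,\epsilon]$.
\end{prop}

\begin{proof}
The inverse series $e$ of $\ell_E$ satisfies $e'=\sqrt{Q(e)}$, hence $e''=-2\delta e+2\epsilon e^3$. Put $x=e(u)$, $y=e(v)$, $N=x'y+xy'$ and $D=1-\epsilon x^2y^2$. For $\partial=\partial_u-\partial_v$ we have
\begin{gather*}
\partial N=x''y-xy''=2\epsilon xy(x^2-y^2),\qquad \partial D=-2\epsilon xy(x'y-xy'),\\
(x'y-xy')N=y^2Q(x)-x^2Q(y)=(y^2-x^2)D.
\end{gather*}
So $N\,\partial D=D\,\partial N$, and $N/D$ is a power series in $u+v$. Setting $v=0$ shows that $N/D=e(u+v)$.
\end{proof}

\subsection{Theta functions}

For $\tau$ in the upper half plane and $q=e^{2\pi i\tau}$, let
\[
A=\Big(\sum_{n\in\ZZ}q^{(n+1/2)^2/2}\Big)^2,\quad
B=\Big(\sum_{n\in\ZZ}(-1)^nq^{n^2/2}\Big)^2,\quad
C=\Big(\sum_{n\in\ZZ}q^{n^2/2}\Big)^2
\]
be the squares of Jacobi's theta constants. They satisfy
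\begin{equation}\label{theta}
\begin{aligned}
(A,B,C)(\tau-1)&=(-iA,C,B)(\tau),\\
(A,B,C)(-1/\tau)&=-i\tau\,(B,A,C)(\tau),\\
(B,C)(\tau/2)&=(C-A,\,C+A)(\tau).
\end{aligned}
\end{equation}
The ring of modular forms for $\Gamma(2)$ is the polynomial ring $\CC[A^2,B^2]$, with both generators of weight two. For these textbook facts, see \cite[Chapter 2]{BB} and \cite[Chapter 7]{Ran}.

\section{The ring of automorphic forms}\label{forms}

The results of this section are those of \cite[\S3]{vBT16}, and we follow the outline given there. We work with generators on which the action of $G$ is diagonal.

\subsection{Cayley transform}

The group $U(1,1;\ZZ[i])$ consists of the $g\in GL(2;\ZZ[i])$ with $\bar g^{tr}Hg=H$, where $H=\diag(1,-1)$. Its Cayley transform is
\[
G=g_0\,U(1,1;\ZZ[i])\,g_0^{-1},\qquad g_0=\tfrac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right).
\]
Let $\Gamma_\theta\subset SL(2;\ZZ)$ be generated by $\Gamma(2)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and put $W=\frac{1+i}2\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$.

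\begin{prop}\label{group}
The group $G$ is generated by its subgroup $\Gamma_\theta$, of index four, and $W$.
\end{prop}

\begin{proof}
Determinants in $U(1,1;\ZZ[i])$ are powers of $i$, and $\diag(i,1)$ is transformed into $W$. Comparing $g^{-1}=H\bar g^{tr}H$ with the adjugate matrix, we see that the elements of determinant one are the $\left(\begin{smallmatrix}u&\bar v\\v&\bar u\end{smallmatrix}\right)$ with $u,v\in\ZZ[i]$ and $|u|^2-|v|^2=1$. Their transforms
\[
\begin{pmatrix}\Re u-\Im v&\Re v+\Im u\\ \Re v-\Im u&\Re u+\Im v\end{pmatrix}
\]
are exactly the $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2;\ZZ)$ with $a\equiv d$ and $b\equiv c\bmod2$. These are the matrices congruent to the identity or to $S$, that is, the elements of $\Gamma_\theta$.
\end{proof}

\subsection{Automorphic forms}

A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ acts in weight $k$ by $(f|g)(\tau)=(c\tau+d)^{-k}f(g\tau)$. An automorphic form of weight $k$, or degree $2k$, is a $G$-invariant holomorphic function on the upper half plane which is holomorphic at the cusps. By Proposition \ref{group}, this is the same as a modular form for $\Gamma_\theta$ with $f|W=f$. For a subring $R\subset\CC$, the ring $M_*^R(G)$ is spanned by the forms whose expansion lies in $R[\![q^{1/2}]\!]$. We put
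\begin{equation}\label{generators}
\gamma=A^2-B^2,\qquad \alpha=\gamma^2+8A^2B^2,\qquad \beta=\gamma^4.
\end{equation}
These are the forms $\alpha,\beta$ of \cite{vBT16}, where the notation is $\delta'=\gamma/8$ and $\epsilon'=-A^2B^2/16$.

\begin{prop}\label{ring}
The forms $\alpha$ and $\gamma$ are algebraically independent. For every subring $R\subset\CC$ containing $\frac12$, we have $M_*^R(G)=R[\alpha,\beta]$.
\end{prop}

\begin{proof}
By \eqref{theta}, the matrix $S$ interchanges $A^2$ and $-B^2$. So the modular forms for $\Gamma_\theta$ are the symmetric polynomials in these two forms, and they make up the polynomial ring $\CC[\gamma,A^2B^2]=\CC[\alpha,\gamma]$.

Put $z=(\tau-1)/2$. Then $W\tau=-1/z-1$, and the factor of automorphy of $W$ is $j=-(1+i)z$. From \eqref{theta} we get
\begin{align*}
A(W\tau)&=-zB(z)=-z\,(B+iA)(\tau),\\
B(W\tau)&=-izC(z)=-iz\,(B-iA)(\tau).
\end{align*}
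Hence $\gamma(W\tau)=-2z^2\gamma(\tau)$ and $(A^2B^2)(W\tau)=-z^4(\gamma^2+4A^2B^2)(\tau)$. Since $j^2=2iz^2$, this gives
\[
\gamma|W=i\gamma,\qquad \alpha|W=\alpha.
\]
Thus $M_*^\CC(G)=\CC[\alpha,\gamma^4]=\CC[\alpha,\beta]$.

Finally, $\frac1{16}q^{-1/2}A^2$ and $B^2$ lie in the multiplicatively closed set $1+q^{1/2}\ZZ[\![q^{1/2}]\!]$. Therefore so do $\alpha$ and $q^{-1/2}\Delta_G$, because
\[
\Delta_G=2^{-8}(\alpha^2-\beta)=\tfrac1{16}A^2B^2(A^2+B^2)^2.
\]
A form of weight $4m$ is a sum $\sum_nc_n\alpha^{m-2n}\Delta_G^n$, and the $n$th monomial has an integral expansion beginning with $q^{n/2}$. By induction on $n$, the form lies in $R[\![q^{1/2}]\!]$ if and only if all $c_n$ lie in $R$. So $M_*^R(G)=R[\alpha,\Delta_G]=R[\alpha,\beta]$.
\end{proof}

\section{TAF via Euler's formal group law}\label{taf}

\subsection{Reparametrization}\label{main}

From now on we take the parameters of Euler's law to be
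\[
\delta=2\gamma,\qquad\epsilon=2(\gamma^2-\alpha).
\]

\begin{klem}
There is a formal group law $F$ over $\ZZ[\frac12][\alpha,\gamma]$, strictly isomorphic to $F_E$ over this ring, whose logarithm $\ell$ satisfies
\[
\ell'(x)=\frac{1-\gamma x^2}{\sqrt{1-2\alpha x^4+\beta x^8}}=\sum_{k\geq0}P_k(\alpha,\beta)\,\big(x^{4k}-\gamma x^{4k+2}\big).
\]
\end{klem}

\begin{proof}
The series $s(x)=x/(1+\gamma x^2)$ is invertible under composition over $\ZZ[\gamma]$. By Proposition \ref{euler}, $F(x,y)=s^{-1}F_E(s(x),s(y))$ is a formal group law over $\ZZ[\frac12][\alpha,\gamma]$ with logarithm $\ell=\ell_E\circ s$. Now $s'(x)=(1-\gamma x^2)/(1+\gamma x^2)^2$, and
\begin{align*}
(1+\gamma x^2)^4\,Q(s(x))&=(1+\gamma x^2)^2\big((1+\gamma x^2)^2-4\gamma x^2\big)+\epsilon x^4\\
&=(1-\gamma^2x^4)^2+2(\gamma^2-\alpha)x^4\\
&=1-2\alpha x^4+\beta x^8.
\end{align*}
The claim follows from $\ell'=s'/\sqrt{Q(s)}$.
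\end{proof}

\begin{thm*}
If $p\equiv1\bmod4$ is prime, then $\varphi^L(BP_*)\subset M_*^{\ZZ_{(p)}}(G)=\ZZ_{(p)}[\alpha,\beta]$.
\end{thm*}

\begin{proof}
Let $\psi\colon MU_*\otimes\ZZ_{(p)}\to\ZZ_{(p)}[\alpha,\gamma]$ classify $F$. By (a) and the Key-Lemma,
\[
\psi[\CC P^{4k}]=P_k(\alpha,\beta)=\varphi^L[\CC P^{4k}]\qquad\text{for all }k.
\]
Every $p^m-1$ is divisible by four, so $\psi$ and $\varphi^L$ agree on $BP_*$ by (b). Therefore
\[
\varphi^L(BP_*)\subset\ZZ_{(p)}[\alpha,\gamma]\cap\QQ[\alpha,\gamma^4]=\ZZ_{(p)}[\alpha,\beta],
\]
which is $M_*^{\ZZ_{(p)}}(G)$ by Proposition \ref{ring}.
\end{proof}

\begin{rmk}
To see where $s$ comes from, put $u=x^2$. The curve of genus two used in \cite{vBT16} is $v^2=u(1-2\alpha u^2+\beta u^4)$. It has an involution covering $u\mapsto1/(\gamma^2u)$, and $s^2=u/(1+\gamma u)^2$ is an invariant of this involution.
\end{rmk}

\subsection{The full formal group law}

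A short averaging argument, in the manner of Cartier's $p$-typification, passes from $BP_*$ to $MU_*$.

\begin{prop}
For each prime $p\equiv1\bmod4$, the formal group law of $\varphi^L$ is defined over $\ZZ_{(p)}[\alpha,\beta]$. Equivalently, $\varphi^L(MU_*)\subset M_*^{\ZZ_{(p)}}(G)$.
\end{prop}

\begin{proof}
The coefficients of $[c](x)=\ell^{-1}(c\,\ell(x))$ are polynomials in $c$ over $\QQ[\alpha,\gamma]$. They lie in $\ZZ_p[\alpha,\gamma]$ when $c$ is a positive integer, hence for all $c\in\ZZ_p$ by continuity. Choose $\zeta\in\ZZ_p$ with $\zeta^2=-1$. By the Key-Lemma,
\[
\log_{\varphi^L}(x)=\tfrac12\ell(x)+\tfrac1{2\zeta}\ell(\zeta x)=\ell(h(x)),\qquad h(x)=F\big([\tfrac12](x),[\tfrac1{2\zeta}](\zeta x)\big).
\]
The series $h(x)=x+\cdots$ has coefficients in $\ZZ_p[\alpha,\gamma]$. So the group law $h^{-1}F(h(x),h(y))$ of $\varphi^L$ has coefficients in $\ZZ_p[\alpha,\gamma]\cap\QQ[\alpha,\beta]=\ZZ_{(p)}[\alpha,\beta]$.
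\end{proof}

\subsection{$p$-local $TAF$ at all split primes}

Let $v_n$ denote the images of the Hazewinkel generators. The ideal $(p,v_1,v_2)$ is invariant under strict isomorphisms of formal group laws \cite[\S4.3]{Rav}. For $p$ odd and $F_E$ over $\ZZ_{(p)}[\delta,\epsilon]$, it becomes the unit ideal when $\epsilon(\delta^2-\epsilon)$ is inverted \cite{Lan88,LRS}. This expresses the fact that elliptic curves have height at most two.

\begin{cor*}
For every prime $p\equiv1\bmod4$, the genus $\varphi^L$ makes $\Lambda=M_*^{\ZZ_{(p)}}(G)[\Delta_G^{-1}]$ a Landweber exact $BP_*$-algebra of height two. Thus
\[
TAF^{U(1,1;\ZZ[i])}_{(p),*}(\cdot)=BP_*(\cdot)\otimes_{\varphi^L}\Lambda
\]
is a homology theory.
\end{cor*}

\begin{proof}
The rings $\Lambda$ and $\Lambda/p$ are domains. The element $v_1=P_{(p-1)/4}(\alpha,\beta)$ is homogeneous of positive degree, and $P_k(1,1)=1$ for all $k$. So modulo $p$ it is not a scalar multiple of a power of $\alpha^2-\beta$. Hence it is neither zero nor a unit in $\Lambda/p$.

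We have $\epsilon(\delta^2-\epsilon)=4(\beta-\alpha^2)=-2^{10}\Delta_G$, which is a unit in $\Lambda[\gamma]$. On $BP_*$ the genus $\varphi^L$ agrees with $\psi$, whose group law is strictly isomorphic to $F_E$. Therefore $p,v_1,v_2$ generate the unit ideal of $\Lambda[\gamma]$. As $\Lambda[\gamma]$ is free over $\Lambda$ on $1,\gamma,\gamma^2,\gamma^3$, they also generate the unit ideal of $\Lambda$. So $p,v_1$ is a regular sequence and $v_2$ is a unit in the non-zero ring $\Lambda/(p,v_1)$. The exact functor theorem \cite{Lan76} now applies.
\end{proof}

\end{document}
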